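\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\I{{\mathcal I}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\k{\kappa}
\def\w{\omega}
\def\up{\upsilon}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par\nopagebreak\smallskip\noindent\ignorespaces}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{ADE classification of diagonal S-matrices with bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the masses, poles and fusion processes of $1+1$-dimensional diagonal S-matrices with finitely many species of particles, assuming that every pole is due to a bound state or to the Coleman--Thun mechanism and that no zero lies at an on-shell point. They are always given by Dynkin diagrams of type $A$, $D$, $E$ or by tadpole diagrams. In particular, the minimal solutions of the bootstrap are the products of the known ADE S-matrices, up to constant signs between the factors.

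We assume neither a Lagrangian nor the rationality of the fusion angles. A family of examples with a continuously varying mass ratio shows that the condition on the zeros cannot be dropped.
\end{abstract}

\section{Introduction}\label{intro}

The inverse scattering approach to quantum field theory in $1+1$ dimensions takes a factorizing S-matrix as its input. Lechner constructed Haag--Kastler nets in this way from scalar S-matrices without poles in the physical strip \cite{Lechner08} (see also \cite{AL17}). Cadamuro and Tanimoto constructed weakly commuting wedge-local fields for S-matrices with poles, first in the scalar case \cite{CT15} and then for diagonal S-matrices of $Z(N)$ type \cite{CT17}. They asked which other diagonal S-matrices there are \cite[Section 2.2.4]{CT17}.

This question goes back to the beginning of the subject. Without poles, the S-matrix can be chosen almost freely. A pole, however, calls for a bound state, whose amplitudes are fixed by the bootstrap equation and have poles in their turn \cite{Zam89}. Each of these must again be explained, by a particle or by an on-shell diagram as in the work of Coleman and Thun \cite{CTh78}. The solutions of this problem found around 1990 include one minimal S-matrix for each Dynkin diagram of type $A$, $D$ or $E$, and the affine Toda S-matrices \cite{BCDS90,CM90,KM90}. Dorey described the ADE solutions uniformly by a root system and a Coxeter element \cite{Dorey91,Dorey92}. In \cite{Dorey92} he asked whether there are other reasonable possibilities, and suggested that the unitary purely elastic theories might have an ADE classification.

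Several results point in this direction. Christe and Mussardo proposed a classification scheme based on the possible fusion processes and conserved spins \cite{CM90}. Ravanini, Tateo and Valleriani showed that functional equations of the form satisfied by the ADE theories can only be associated with Dynkin or tadpole diagrams \cite{RTV93}; there the form of the equations is an assumption. Dorey and Polvara derived the Toda area rule for the cubic couplings from tree-level integrability, under conditions on the cancellation of poles \cite{DP22}. To our knowledge, no classification has been derived from the axioms for exact S-matrices.

In this work we prove such a classification. We require that simple poles come from bound states with positive residue, and that multiple poles satisfy a weak necessary condition for the existence of an on-shell diagram. If the S-matrix is minimal, in particular has no zeros in the physical strip, we show that it is a product of ADE S-matrices, up to constant signs between the factors (Theorem \ref{th:minimal}). More generally, we allow any zeros which avoid the on-shell points, as those of the simply-laced affine Toda theories do. Then the masses and poles are those of a union of Dynkin or tadpole diagrams, and the fusion processes are sums of roots (Theorem \ref{th:main}). Within this class we obtain an answer to the questions of \cite{Dorey92} and \cite{CT17}. Some condition on the zeros is necessary. The non-simply-laced Toda S-matrices with floating masses rely on zeros at on-shell points \cite{CDS93}, and we exhibit an elementary family of solutions with such zeros and only simple poles.

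The proof starts from the observation that the order and the phase of the leading Laurent coefficient of the S-matrix define two bilinear forms on particles with imaginary rapidity. The phase takes values in $\ZZ/4\ZZ$ and turns out to be the inner product of the roots. The simple roots are the particles which cannot decay with respect to a given Euclidean time. Rotating this time acts on them by the reflections of Bernstein, Gelfand and Ponomarev \cite{BGP73}. The idea of rotating a half-plane is borrowed from the mutation method for BPS spectra \cite{ACCERV}. Our results concern S-matrices: we take the bootstrap axioms as given, and we do not derive them from locality or construct local observables.

The plan is the following. Section \ref{data} contains the axioms, their relation to on-shell diagrams, and the ADE examples. In Section \ref{roots} we construct the root system and identify its momenta with the projection to the Coxeter plane. The classification is proved in Section \ref{classification}, and Section \ref{outlook} lists open problems. The counterexamples are in Appendix \ref{failure}.

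\section{The bootstrap}\label{data}

\subsection{Diagonal S-matrix}

The scattering data consist of a finite set $\I$ of species with an involution $\a\mapsto\bar\a$, masses $m_\a=m_{\bar\a}>0$, and meromorphic functions $S_{\a\b}$ on $\CC$, written $S^{\a\b}_{\b\a}$ in \cite{CT17}. The physical strip is $\RR+i(0,\pi)$. Throughout the paper we assume the following.
\begin{enumerate}[(S1)]
\item {\bf Unitarity.} $S_{\a\b}(\zeta)^{-1}=\overline{S_{\a\b}(\bar\zeta)}$.
\item {\bf Parity symmetry.} $S_{\a\b}=S_{\b\a}$.
\item {\bf Hermitian analyticity.} $S_{\a\b}(-\zeta)=S_{\a\b}(\zeta)^{-1}$.
\item {\bf Crossing symmetry.} $S_{\a\b}(i\pi-\zeta)=S_{\a\bar\b}(\zeta)$.
\item {\bf Value at zero.} $S_{\a\a}(0)=-1$. If $\a\ne\b$ and $m_\a=m_\b$, then $S_{\a\b}(0)=1$.
\item {\bf Poles.} The poles in the physical strip are finite in number and purely imaginary.
\end{enumerate}
The second part of (S5) prevents us from listing one particle under two names. It follows from (S1)--(S4) that $S_{\bar\a\b}(\zeta+i\pi)=S_{\a\b}(\zeta)^{-1}$. Hence $S_{\a\b}$ is $2\pi i$-periodic, and it has no zeros or poles on the boundary of the strip. We call $S$ {\bf minimal} if each $S_{\a\b}$ is a rational function of $e^\zeta$ without zeros in the physical strip.

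\subsection{Lines and fusion processes}\label{lines}

A {\bf line} is a pair $x=(\a,u)\in\I\times\RR/2\pi\ZZ$. It stands for a particle of species $\a$ with rapidity $iu$. We call $u$ its direction and $p(x):=m_\a e^{iu}\in\CC$ its momentum, and we put $-x:=(\bar\a,u+\pi)$. For $x=(\a,u)$ and $y=(\b,v)$ let
\[
 S_{xy}(\zeta):=S_{\a\b}(\zeta+i(u-v)).
\]
Then we have
\begin{equation}\label{eq:sym}
 S_{-x,y}=S_{xy}^{-1},\qquad S_{yx}(\zeta)=S_{xy}(-\zeta)^{-1},\qquad \overline{S_{xy}(\bar\zeta)}=S_{xy}(-\zeta).
\end{equation}
By the last identity, the leading Laurent coefficient of $S_{xy}$ at $0$ is real or imaginary according as its order is even or odd. We can therefore define $\w(x,y)\in\ZZ$ and $\k(x,y)\in\ZZ/4\ZZ$ by
\begin{equation}\label{eq:forms}
 S_{xy}(\zeta)=c\; i^{-\k(x,y)}\,\zeta^{-\w(x,y)}\,(1+O(\zeta)),\qquad c>0 .
\end{equation}
Furthermore, let $n(x,y)$ be the order of the pole of $S_{\a\b}$ at $i\vartheta$, where $\vartheta\in[0,\pi]$ is the angle between $p(x)$ and $p(y)$. A zero counts as a pole of negative order.

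We say that $x$ and $y$ {\bf fuse} into the line $z$, and write $z=x\oplus y$, if the following conditions hold.
\begin{enumerate}[(F1)]
\item {\bf Momentum conservation.} $p(z)=p(x)+p(y)$.
\item {\bf Bootstrap equation.} $S_{zt}=S_{xt}S_{yt}$ for every line $t$.
\item {\bf Positive pole.} $n(x,y)>0$ and $\k(x,y)=-1$.
\end{enumerate}
For $z=(\g,0)$, $x=(\a,\theta_{(\a\b)})$ and $y=(\b,-\theta_{(\b\a)})$, this is the fusion process $(\a\b)\to\g$ of \cite{CT17}. Condition (F3) says that the pole has odd order and that its leading coefficient lies in $i\RR_+$. For a simple pole this is the positivity of the residue, and for higher poles it is the usual rule \cite{BCDS90,CDS93}. We call $\{x,y,-z\}$ a {\bf vertex}, and we also say that $z$ {\bf decays} into $x$ and $y$.

These definitions have the following consequences.
\begin{enumerate}[(P1)]
\item {\bf Symmetry.} By \eqref{eq:sym} and (S5), $\w$ is antisymmetric, $\k$ is symmetric, both change sign under $x\mapsto-x$, $\k\equiv\w \pmod 2$, and $\k(x,x)=2$.

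\item {\bf Order of poles.} $\w(x,y)=\operatorname{sgn}(\sin(u-v))\,n(x,y)$, and $n(x,y)=0$ if the momenta are collinear. In particular, $n(x,-y)=n(x,y)$. By (S6), the pairs with $n(x,y)>0$ form only finitely many angles, all in $(0,\pi)$.

\item {\bf Separation.} If $p(x)=p(y)$ and $\k(x,y)=2$, then $x=y$. This is (S5).

\item {\bf Symmetry of vertices.} If $z=x\oplus y$, then $z=y\oplus x$, $-z=(-x)\oplus(-y)$ and $x=z\oplus(-y)$. For the last relation, (F2) gives $\w(z,-y)=-\w(x,y)$ and $\k(z,-y)=-(-1+2)=-1$, and then $n(z,-y)=n(x,y)$ by (F1) and (P2).

\item {\bf Bilinearity.} Let $A$ be the abelian group generated by the lines, subject to the relations that $-x$ is the inverse of $x$ and that $z=x+y$ whenever $z=x\oplus y$. Then $p$ extends additively to $A$, the map $x\mapsto S_{xt}$ extends multiplicatively, and $\w,\k$ extend to bilinear forms. By (P3), distinct lines are distinct elements of $A$.

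\item {\bf Rotations and mirrors.} The rotations $(\a,u)\mapsto(\a,u+u_0)$ preserve $S_{xy}$. The mirrors $\sigma(\a,u)=(\a,2u_0-u)$ satisfy $S_{\sigma x,\sigma y}=S_{yx}$, so they preserve $n,\k$ and reverse the sign of $\w$. Both commute with $x\mapsto-x$ and map vertices to vertices.
\end{enumerate}

\subsection{Closure of the bootstrap}\label{closure}

Half-planes will always be open and bounded by a straight line through $0$. A line is said to lie in a subset of $\CC$ if its momentum does. We say that $S$ {\bf closes the bootstrap} if it satisfies the next two conditions.
\begin{enumerate}[(B1)]
\item {\bf Simple poles.} If $n(x,y)=1$, then $x$ fuses with $y$ or with $-y$.
\item {\bf Multiple poles.} If $n(x,y)\ge2$ and $x,y$ lie in a half-plane $H$, then $x$ or $y$ decays into two lines lying in $\overline H$.
\end{enumerate}
Condition (B1) says that a simple pole is a bound state in the direct or the crossed channel. Condition (B2) says that two particles which are stable with respect to a common Euclidean time have no anomalous threshold.

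Consider the smallest equivalence relation on lines in which $x$ is equivalent to $-x$ and the three lines of each vertex are equivalent. We call equivalent lines {\bf linked}, and the equivalence classes simply {\bf classes}. Our last condition is the following.
\begin{enumerate}[(Z)]
\item {\bf No on-shell zeros.} If $x$ and $y$ are linked, then $n(x,y)\geq0$.
\end{enumerate}
It holds trivially if $S$ has no zeros in the physical strip.

Let us show that (B1) and (B2) follow from the usual form of the bootstrap principle. An {\bf on-shell diagram} for two lines $x,y$ with non-collinear momenta is a finite connected trivalent graph with four external legs, drawn in $\CC$ as follows. Internal edges are segments of positive length, and legs are half-lines. Each oriented edge carries a line $z$ and points in the direction of $p(z)$, while the reversed edge carries $-z$. The three lines leaving a trivalent point form a vertex, and the legs, oriented outwards, carry $x,y,-x,-y$. Edges may cross. Crossings represent elastic scattering and are not counted as vertices. A diagram contains a loop if and only if it has more than two vertices. The principle of Coleman and Thun \cite{CTh78}, in a form which includes its generalization in \cite{CDS93}, reads:
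\begin{enumerate}[(CT)]
\item If $n(x,y)>0$, then either $n(x,y)=1$ and $x$ fuses with $y$ or $-y$, or there is an on-shell diagram for $x,y$ with more than two vertices.
\end{enumerate}
We do not ask the diagrams to reproduce the order or the coefficient of the pole.

\begin{proposition}\label{pr:CT}
If $S$ satisfies {\rm(CT)} and {\rm(Z)}, then it closes the bootstrap.
\end{proposition}
\begin{proof}
Let $D$ be an on-shell diagram for $x,y$ with $V>2$ vertices. We show that $x,y$ satisfy the conclusion of (B2) and that $n(x,y)\ge2$. By (CT), these two facts imply (B2) and (B1).

\step{The first and the last vertex}
Suppose that $x,y$ lie in $H=\{E>0\}$, where $E$ is a real linear functional, and that neither decays in $\overline H$. As a line has finitely many decays, this remains true after a small rotation of $H$. So we may assume that $E$ vanishes on no momentum occurring in $D$. We regard $E$ as time and orient all edges towards the future. Every vertex then has an incoming and an outgoing edge.

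The incoming edges of an earliest vertex $v_-$ are legs. Since $x$ and $y$ do not decay in $H$, both incoming legs end at $v_-$. Likewise, both outgoing legs start at a latest vertex $v_+$. The third edges at $v_\pm$ have momentum $p(x)+p(y)$. Take a linear functional $\ell\neq0$ which vanishes on this momentum, and among the $V-2$ other vertices choose one where $\ell$ is maximal. By momentum conservation, $\ell$ increases strictly along one of its edges. This edge is not a leg and does not end at $v_\pm$, which contradicts maximality.

\step{The order of the pole}
We use the argument which proves B\'ezout's theorem for tropical curves \cite{RST05}. For generic $a\in\CC$, let $I(a)$ be the sum of $n(z,z')$ over all pairs of an edge $z$ of $D$ and an edge $z'$ of $D+a$ which intersect. When $a$ moves so that a vertex $\{z_1,z_2,z_3\}$ of one copy passes through an edge $z'$ of the other, $I(a)$ changes by $\pm\sum_k\w(z_k,z')=0$, by (P2) and (P5). Hence $I$ is constant.

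For large $a$ near the direction of $p(x)+p(y)$, only two pairs of legs intersect, and $I=2n(x,y)$. For small $a$, the three edges at each vertex meet their translates in two different edges of that vertex, which contributes at least $1$. All other terms are non-negative by (Z), because all lines of $D$ are linked. Thus $2n(x,y)\ge V>2$.
\end{proof}

\subsection{Examples}\label{examples}

Let $X$ be a Dynkin diagram of type $A_r$, $D_r$, $E_6$, $E_7$ or $E_8$, with adjacency matrix $G$ and Coxeter number $h$. We also consider the tadpole $T_r$, the quotient of $A_{2r}$ by its flip. It is a path with $r$ nodes and a loop at one end, the loop contributes $1$ to the diagonal of $G$, and $h=2r+1$. In all cases the Perron--Frobenius eigenvalue of $G$ is $2\cos\frac\pi h$. Define
\begin{equation}\label{eq:N}
 N_0=0,\qquad N_1=G,\qquad N_{j+1}=GN_j-N_{j-1},
\end{equation}
and, for nodes $\a,\b$ of $X$,
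\begin{equation}\label{eq:SX}
 S^X_{\a\b}(\zeta):=(-1)^{\d_{\a\b}}\prod_{j=1}^{h-1}
 \left(\frac{\sinh\frac12\left(\frac{i\pi j}h+\zeta\right)}{\sinh\frac12\left(\frac{i\pi j}h-\zeta\right)}\right)^{(N_j)_{\a\b}} .
\end{equation}
The masses are the entries of a positive eigenvector of $G$. For $X$ of type $A$, $D$ or $E$, with the usual charge conjugation, these are the minimal S-matrices of \cite{BCDS90,KM90,Dorey91}. The case $A_1$ is $S=-1$, and $A_{N-1}$ is the $Z(N)$-Ising model. By a {\bf product} of S-matrices we mean the disjoint union of their species, with $S_{\a\b}=1$ between different factors.

We recall the following facts for $X\neq A_1$ of type $A$, $D$ or $E$ \cite{Dorey91,Dorey92}. Colour the nodes by $\ZZ/2\ZZ$ so that neighbours have different colours. The roots can be identified with the lines $\g_{\a,j}=(\a,\frac{\pi j}h)$, where $j\in\ZZ/2h\ZZ$ has the colour of $\a$, in such a way that opposite roots are opposite lines and $p$ is linear. For each $j$, the roots $\g_{\a,j}$ and $-\g_{\b,j-1}$ form a system of simple roots labelled by the nodes $\a,\b$. The S-matrix $S^X$ is minimal, it satisfies (S1)--(S6), and (F2) holds whenever the root $z$ is the sum of the roots $x$ and $y$. We normalize the inner product of roots by $\<x,x\>=2$.

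\begin{proposition}\label{pr:examples}
Any finite product of S-matrices $S^X$ of type $A$, $D$ or $E$ closes the bootstrap.
\end{proposition}
\begin{proof}
It suffices to treat one factor $X\ne A_1$. By (F2), $\k$ extends to a bilinear form on the root lattice. We have $\k(\g_{\a,j},\g_{\a',j})=2\d_{\a\a'}$. For $\a,\b$ of different colours, $S^X_{\a\b}$ is positive on $i[0,\frac\pi h)$ and has a pole of order $G_{\a\b}$ at $\frac{i\pi}h$, so $\k(\g_{\a,0},\g_{\b,-1})=G_{\a\b}$. Thus $\k\equiv\<\cdot,\cdot\>\pmod 4$ on a system of simple roots, hence everywhere. If $x+y$ is a root, then $\k(x,y)=-1$ and $n(x,y)$ is odd, hence positive, so $x$ and $y$ fuse.

Any two lines with $n(x,y)>0$ can be rotated into a pair of roots. If $n(x,y)=1$, then $\<x,y\>=\pm1$ and $x\mp y$ is a root, which proves (B1). Suppose next that $x,y$ lie in $H$ and that neither decays in $\overline H$. After a small rotation of $H$, both are simple roots for $H$. Their angle is then $0$ or $\pi-\frac\pi h$, and $n(x,y)=n(x,-y)$ is $0$ or an entry of $G$. This proves (B2).
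\end{proof}

The simply-laced affine Toda S-matrices \cite{BCDS90} have the same poles and fusion processes as $S^X$. Their zeros lie at the points $\frac{i\pi}h(j\pm B)$, where $0<B<2$ and $j$ has the parity of the poles of the component in question. Hence they satisfy (Z) at every coupling. The Bullough--Dodd S-matrix at generic coupling satisfies (Z) as well, and has the poles of $S^{T_1}$.

\section{The root system}\label{roots}

In this section $S$ closes the bootstrap and satisfies (Z), and $R$ is a class which contains a vertex. Every line of $R$ then belongs to a vertex, and $R$ is countable by (P2). On $R$ we have $n=|\w|$, so (B1) takes the following form:
\begin{equation}\label{eq:rule}
 x,y\in R,\quad \w(x,y)=\pm1\quad\Longrightarrow\quad x-\k(x,y)\,y\in R ,
\end{equation}
where $\k(x,y)$ is read as $1$ or $-1$. We will often use that the momenta of all lines are bounded.

\subsection{Stable lines}

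A {\bf frame} is a real linear functional $E$ on $\CC$ which does not vanish on any momentum of $R$. We call $E(x):=E(p(x))$ the energy of $x$, and put $R_+:=\{x\in R:E(x)>0\}$. A line of $R_+$ is {\bf stable} if it does not decay into two lines of $R_+$. Let $\Pi$ be the set of stable lines.

\begin{proposition}\label{pr:stable}
In every frame, the following statements hold.
\begin{enumerate}[\rm(1)]
\item Every line of $R_+$ is obtained from stable lines by finitely many fusions in $R_+$.
\item The numbers $G_{st}:=n(s,t)$, $s,t\in\Pi$, form the adjacency matrix of a connected graph without loops or multiple edges.
\item $\k(s,t)=2\d_{st}-G_{st}$ for $s,t\in\Pi$.
\item $\Pi$ is finite.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If this fails for $x_0$, there is an infinite sequence $x_{k-1}=x_k\oplus z_k$ in $R_+$. Then $\sum_kE(z_k)\le E(x_0)$, so the directions of the $z_k$ approach the boundary of the half-plane, and the angle between $z_k$ and $z_{k+1}$ approaches $\{0,\pi\}$. This angle takes only finitely many values by (P2), because each of the two lines shares a vertex with $x_k$ or $-x_k$. It cannot be $\pi$, so it is eventually $0$. The $z_k$ then have a fixed direction, which contradicts $E(z_k)\to0$.

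(2) By (Z) and (B2), $G_{st}\in\{0,1\}$. Each connected component of the graph generates a subgroup of $A$, and these subgroups are mutually $\w$-orthogonal. Lines which fuse have $\w\neq0$. By induction on the number of fusions in (1), every line of $R$ lies in one of the subgroups. It cannot lie in two of them, for then it would be $\w$-orthogonal to all of $R$. The three lines of a vertex lie in the same subgroup. As $R$ is a single class, there is only one component.

(3) Let $G_{st}=1$. If $\k(s,t)=1$, then $s$ fuses with $-t$ into a line $d$. By (P4), $s=d\oplus t$ and $t=s\oplus(-d)$. One of $\pm d$ lies in $R_+$, so $s$ or $t$ is not stable. Hence $\k(s,t)=-1$.

It remains to exclude $\k(s,t)=2$ for distinct non-adjacent $s,t$. Note first that, if $s_0,\dots,s_l$ is a geodesic of the graph on which $\k$ vanishes for all non-consecutive pairs of distinct nodes, then
\begin{equation}\label{eq:path}
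 s_0+\dots+s_l\in R .
\end{equation}
Indeed, each partial sum has $\w=\pm1$ and $\k=-1$ with the next node, so \eqref{eq:rule} applies.

Now take an offending pair at minimal distance $l\geq2$, and join it by a geodesic $s_0,\dots,s_l$. Then $q:=s_0+\dots+s_{l-1}\in R$. Put $d:=s_0-s_l\in A$. For $s=s_0$ and for $s=s_l$ we have
\[
 \w(q,s)=\pm1,\qquad \k(q,s)=2-1=1,\qquad \w(d,s)=0,\qquad \k(d,s)=0 .
\]
Suppose that $q+jd\in R$. By \eqref{eq:rule}, $q+jd-s_l\in R$. This line has $\w=\pm1$ and $\k=1-2=-1$ with $s_0$, so that $q+(j+1)d\in R$. Thus $q+jd\in R$ for all $j\ge0$. As the momenta are bounded, $p(s_0)=p(s_l)$. Then (P3) gives $s_0=s_l$, a contradiction.

(4) The graph is connected, and locally finite by (P2). If it were infinite, it would contain an infinite geodesic $s_0,s_1,\dots$. By (3) and \eqref{eq:path}, $\sum_lE(s_l)<\infty$. The angle between $s_l$ and $s_{l+1}$ would then approach $\{0,\pi\}$, which is impossible by (P2).
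\end{proof}

\subsection{Reflections}\label{reflections}

Fix a frame, and let $s_1,\dots,s_r$ be some of the stable lines, numbered counterclockwise in the half-plane. Write $G_{kl}=n(s_k,s_l)$ and $C=2-G$. We call a tuple $(x_1,\dots,x_r)$ of lines of $R$ {\bf adapted} to a total order $\prec$ of the indices if
\[
 \k(x_k,x_l)=C_{kl}\quad\text{for all }k,l,\qquad \w(x_l,x_k)=G_{kl}\quad\text{for }k\prec l .
\]
By (P2) and Proposition \ref{pr:stable}, $(s_1,\dots,s_r)$ is adapted to the natural order. Given an adapted tuple whose first index is $k$, put
\begin{equation}\label{eq:reflection}
 x_k':=-x_k,\qquad x_l':=x_l+G_{kl}\,x_k\quad(l\ne k).
\end{equation}
These are lines of $R$ by \eqref{eq:rule}. Bilinearity shows that $\k$ is unchanged and that
\begin{equation}\label{eq:flip}
 \w(x_k',x_l')=-\w(x_k,x_l),\qquad \w(x_l',x_{l'}')=\w(x_l,x_{l'})\qquad(l,l'\ne k).
\end{equation}
So the new tuple is adapted to the order in which $k$ has been moved to the end. We can therefore reflect at $1,2,\dots,r$ in turn, and repeat this round indefinitely without leaving $R$.

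\begin{proposition}\label{pr:dynkin}
The graph on $\Pi$ is a Dynkin diagram of type $A$, $D$ or $E$ with at least two nodes.
\end{proposition}
\begin{proof}
There are at least two nodes, since $\w$ does not vanish on $R$. A finite connected simple graph which is not a Dynkin diagram contains an affine Dynkin diagram as an induced subgraph: a shortest cycle, or else a subtree of type $\tilde D$ or $\tilde E$. Suppose that $s_1,\dots,s_r$ form such a subgraph. Then $\ker C$ is spanned by a vector $v$ with positive entries.

Let $e^{(j)}\in\RR^r$ be the vector of energies after $j$ rounds. Let $f^{(j)}_k$ be the energy of $x_k$ just before the reflection at $k$ in the following round. If $L$ is the strictly lower triangular part of $G$, then \eqref{eq:reflection} gives
\[
 e^{(j)}=(1-L)f^{(j)},\qquad e^{(j+1)}=e^{(j)}-Cf^{(j)} .
\]
Both sequences are bounded. Let $f$ be a limit point of the Ces\`aro means of $f^{(j)}$. The second equation gives $Cf=0$, so $f=\lambda v$. It also shows that $v\cdot e^{(j)}$ is independent of $j$. By the first equation,
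\[
 0<v\cdot e^{(0)}=v\cdot(1-L)f=\tfrac\lambda2\,v\cdot Cv=0,
\]
a contradiction.
\end{proof}

Let $X$ be this Dynkin diagram, $\Delta$ its root system and $Q$ its root lattice. Let $\iota:Q\to A$ be the homomorphism which maps the simple roots to the stable lines.

\begin{proposition}\label{pr:roots}
The map $\iota$ restricts to a bijection $\Delta\to R$. Under this identification, $\k\equiv\<\cdot,\cdot\>\pmod4$, and $z=x\oplus y$ if and only if the root $z$ is the sum of the roots $x$ and $y$. In every frame, the stable lines are the simple roots of the positive system $R_+$, and $n(s,t)=-\<s,t\>$ for distinct stable $s,t$.
\end{proposition}
\begin{proof}
By Proposition \ref{pr:stable}(3), $\k(\iota\xi,\iota\eta)\equiv\<\xi,\eta\>\pmod 4$ on $Q$. Suppose that $\xi,\eta$ are roots and that $\iota\xi,\iota\eta$ are lines which fuse. Then $\<\xi,\eta\>\equiv-1$. As $|\<\xi,\eta\>|\le2$, we get $\<\xi,\eta\>=-1$, so $\xi+\eta$ is a root. Together with Proposition \ref{pr:stable}(1), this shows that $R\subset\iota\Delta$.

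If $\iota\xi=\iota\eta$ for two roots, then $\<\xi,\eta\>\equiv2$, so $\eta=\pm\xi$. The sign is $+$, because $\iota\xi$ has non-zero energy. Hence $\iota$ is injective on $\Delta$.

Next we apply the rounds \eqref{eq:reflection} to the whole of $\Pi$. Let $w_k$ be the simple reflections and $w=w_1\cdots w_r$. The lines at which we reflect are the images of the roots $w^jw_1\cdots w_{k-1}(s_k)$, where $j\geq0$ and $1\le k\le r$. These exhaust $\Delta$ \cite[Ch.~VI, \S1.11, Proposition 33]{Bourbaki}. Hence $\iota\Delta=R$.

We have seen that every fusion is a sum of roots. Conversely, if $z=x+y$ in $\Delta$, then (F1) and (F2) hold by (P5), and $\k(x,y)=-1$. So $n(x,y)$ is odd, and it is positive by (Z). Thus $z=x\oplus y$. It follows that, in any frame, the stable lines are the indecomposable positive roots. The last formula follows from Proposition \ref{pr:stable}(2) and (3).
\end{proof}

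\subsection{The Coxeter plane}

So far we know that $p$ is some linear map from the root lattice to the plane. The mirrors of (P6) determine it. We call two nodes of $X$ {\bf twins} if they are equal or have the same neighbours. Distinct twins occur only at the fork of $D_r$, $r\ge3$, where $D_3=A_3$.

\begin{proposition}\label{pr:coxeter}
Let $h$ be the Coxeter number of $X$, and $N_j$ as in \eqref{eq:N}. After a rotation of $R$, there are a colouring of $X$ by $\ZZ/2\ZZ$ and lines $\g_{k,j}$, defined for $j\geq0$ and nodes $k$ of colour $j \bmod 2$, with the following properties.
\begin{enumerate}[\rm(1)]
\item All directions in $R$ are multiples of $\frac\pi h$. For fixed $j$, the $\g_{k,j}$ are distinct and are exactly the lines of $R$ with direction $\frac{\pi j}h$. Their masses $m_k$ do not depend on $j$ and satisfy $Gm=2\cos\frac\pi h\,m$.
\item There is a Coxeter element $w$ with $w\g_{k,j}=\g_{k,j+2}$. In particular, $p\circ w=e^{2\pi i/h}p$.
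\item $\w(\g_{k,e+j},\g_{l,e})=(N_j)_{kl}$ for $e,j\geq0$, and $\k(\g_{k,1},\g_{l,0})=G_{kl}$.
\item There is a permutation $k\mapsto k'$ of the nodes of colour $j \bmod 2$, mapping each node to a twin, such that $\g_{k,j}$ and $\g_{k',j+2}$ have the same species.
\end{enumerate}
\end{proposition}
\begin{proof}
A mirror whose axis contains a line of $R$ fixes this line, hence maps the class $R$ to itself. So the finite set of directions of $R$ is invariant under the reflection in each of its elements, and it is invariant under $u\mapsto u+\pi$. After a rotation it therefore consists of all multiples of $\d=\frac\pi M$, for some integer $M\ge2$. Let $Y_j\neq\emptyset$ be the set of lines of $R$ with direction $j\d$, and let $\sigma_j$ be the mirror in this direction. Let $\Pi_j$ be the set of simple roots for the positive system $Y_j\cup\dots\cup Y_{j+M-1}$.

\step{Rotating the frame}
The direction of $x\oplus y$ lies strictly between those of $x$ and $y$, so $Y_j\subset\Pi_j$. The elements of $Y_j$ are mutually orthogonal, since $n$ vanishes on parallel lines. The product $r_j$ of the reflections in them changes the positive system by replacing $Y_j$ with $-Y_j=Y_{j+M}$. Hence $\Pi_{j+1}=r_j\Pi_j$. We label $\Pi_j=\{s_{k,j}\}$ by the nodes $k$ of $X$ so that $s_{k,j+1}=r_js_{k,j}$, and we let $J_j$ be the set of nodes with $s_{k,j}\in Y_j$.

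Every node $k$ belongs to some $J_j$ with $0\le j<M$. Otherwise the coefficient of $s_{k,0}$ in $s_{k,M}$ would be $1$, whereas $\Pi_M=-\Pi_0$.

The numbers $o_j(k,l):=\w(s_{k,j},s_{l,j})$ define an orientation of $X$. By \eqref{eq:flip}, $o_{j+1}$ is obtained from $o_j$ by reversing exactly the edges which meet $J_j$.

\step{Comparison with the mirror}
The map $-\sigma_j$ preserves fusions and takes the $j$-th positive system to the next one. Hence
\begin{equation}\label{eq:tau}
 -\sigma_j\,s_{k,j}=s_{\tau_j(k),\,j+1}
\end{equation}
for an automorphism $\tau_j$ of $X$, which fixes $J_j$ pointwise. As $-\sigma_j$ reverses the sign of $\w$, we obtain
\begin{equation}\label{eq:reverse}
 o_j(\tau_jk,\tau_jl)=-o_j(k,l)\qquad\text{for every edge $\{k,l\}$ disjoint from $J_j$.}
\end{equation}

We claim that some $J_j$ meets every edge. If $X=D_4$, choose $j$ such that $J_j$ contains the central node. Otherwise $X$ has at most one non-trivial automorphism. If there is one, choose $j$ such that $J_j$ contains a node which it moves, and if there is none, take any $j$. Then $\tau_j$ is the identity, and \eqref{eq:reverse} proves the claim.

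Since $J_j$ contains no two adjacent nodes, it is then one of the two colour classes of the tree $X$. All edges are oriented in the same way relative to the colours by $o_j$, and hence also by $o_{j+1}=-o_j$. The automorphism $\tau_{j+1}$ has a fixed node, so it preserves the colours and $o_{j+1}$. By \eqref{eq:reverse}, $J_{j+1}$ meets every edge as well, and is a colour class. It is different from $J_j$, because $s_{k,j+1}=-s_{k,j}$ has direction $(j+M)\d$ for $k\in J_j$. By induction, and after a further rotation of $R$, the sets $J_0,J_1,J_2,\dots$ are alternately the two colour classes.

\step{Masses and poles}
Put $\g_{k,j}:=s_{k,j}$ for $k\in J_j$. Then $s_{k,j+1}=-\g_{k,j}$, and applying $r_{j+1}$ gives
\begin{equation}\label{eq:mesh}
 \g_{k,j+2}+\g_{k,j}=\sum_lG_{kl}\,\g_{l,j+1}.
\end{equation}
Apply $p$ and divide by $e^{i(j+1)\d}$. The imaginary part shows that $\g_{k,j+2}$ and $\g_{k,j}$ have the same mass $m_k$. The real part is $2\cos\d\;m_k=\sum_lG_{kl}m_l$. By the Perron--Frobenius theorem, $\d=\frac\pi h$. This proves (1).

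The element $w=r_1r_0$ is a Coxeter element for $\Pi_1=\{-\g_{k,0}\}\cup\{\g_{l,1}\}$. We have $w\g_{k,0}=\g_{k,2}$ and
\[
 w\g_{l,1}=r_1\Big(\g_{l,1}-\sum_kG_{lk}\g_{k,0}\Big)=-\g_{l,1}+\sum_kG_{lk}\g_{k,2}=\g_{l,3}.
\]
Now (2) follows from \eqref{eq:mesh}.

The first formula in (3) is clear for $j=0$. For $j=1$ we have $\w(\g_{k,e+1},\g_{l,e})=\w(s_{l,e+1},s_{k,e+1})=G_{kl}$, since $s_{k,e+1}$ lies in the first direction of its half-plane. The general case follows from \eqref{eq:mesh} and \eqref{eq:N}. Furthermore, $\<\g_{k,1},\g_{l,0}\>=-\<s_{k,1},s_{l,1}\>=G_{kl}$.

Finally, \eqref{eq:tau} gives $\sigma_{j+1}\g_{k,j}=\g_{k',j+2}$ with $k'=\tau_{j+1}(k)$. Mirrors preserve the species, and $k'$ is a twin of $k$ because $\tau_{j+1}$ fixes all neighbours of $k$. This proves (4).
\end{proof}

\section{The classification}\label{classification}

A class without vertices has the form $\{x,-x\}$. So under the assumptions of Section \ref{roots} all classes are finite. We first show that they account for all poles.

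\begin{proposition}\label{pr:linked}
Assume that $S$ closes the bootstrap and satisfies {\rm(Z)}. If $n(x,y)>0$, then $x$ and $y$ are linked.
\end{proposition}
\begin{proof}
Suppose that $x$ and $y$ lie in different classes $R$ and $R'$. We may assume that $y$ has direction $0$ and, replacing $x$ with $-x$ if necessary, that $\w(x,y)>0$. Choose $\epsilon>0$ so small that no line of $R\cup R'$ has its direction in $[-\epsilon,0)$ or $[\pi-\epsilon,\pi)$. Let $H=\{E>0\}$ be the half-plane of directions $(-\epsilon,\pi-\epsilon)$. Then $y$ does not decay in $\overline H$.

Among the lines $x\in R$ in $H$ with $\w(x,y)>0$, take one of minimal energy. We have $n(x,y)=\w(x,y)$, and this is not $1$, by (B1). By (B2), $x=x_1\oplus x_2$ with $x_1,x_2\in R$ in $H$. One of them has $\w(x_k,y)>0$, and both have smaller energy. This is a contradiction.
\end{proof}

We now come to the main result. By Proposition \ref{pr:CT}, it applies in particular to every S-matrix which satisfies (CT) and (Z).

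\begin{theorem}\label{th:main}
Let $S$ be a diagonal S-matrix which closes the bootstrap and has no on-shell zeros. Then $\I$ is a disjoint union of blocks, each of which can be identified with the set of nodes of a diagram $X$ of type $A_r$, $D_r$, $E_6$, $E_7$, $E_8$ or $T_r$, in such a way that the following holds.
\begin{enumerate}[\rm(1)]
\item The masses of a block form a Perron--Frobenius vector of $X$.
\item If $\a,\b$ belong to a block of type $X$, then $S_{\a\b}$ and $S^X_{\a\b}$ have the same poles in the physical strip, with the same orders. In particular, $S_{\a\b}/S^X_{\a\b}$ is analytic there.
\item If $\a,\b$ belong to different blocks, then $S_{\a\b}$ has no pole in the physical strip.
\item The species in blocks of type $A_1$ take part in no fusion. For any other block, each class of its lines is the root system of type $X$ (of type $A_{2r}$ if $X=T_r$) projected to the Coxeter plane, and the fusions are the sums of roots. The species is constant on each orbit of the Coxeter element, up to permutations of twins.
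\end{enumerate}
\end{theorem}
\begin{proof}
A species which takes part in no fusion forms a block of type $A_1$. By Proposition \ref{pr:linked}, none of its amplitudes has a pole in the physical strip. The other blocks are the sets of species which occur in a class $R$ containing a vertex. Two classes with a common species are rotations of each other, so the blocks form a partition of $\I$. Statement (3) follows from Proposition \ref{pr:linked}, and (4) will follow from Propositions \ref{pr:roots} and \ref{pr:coxeter} once the block is labelled.

Fix such a class $R$, with Dynkin diagram $X_0$, and use the notation of Proposition \ref{pr:coxeter} and its proof. Let $\a(k)$ be the species of $\g_{k,0}$ or $\g_{k,1}$, according to the colour of $k$. The map $k\mapsto\a(k)$ is injective on each colour class. By Proposition \ref{pr:coxeter}(4), the species of the lines of $R$ with direction $j\d$ are exactly the $\a(k)$ with $k\in J_j$, and $\g_{k,j}$ has the species $\a(k')$ for a twin $k'$ of $k$. In particular, every species of the block is some $\a(k)$.

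Let $y=\g_{l,e}$ with $e\in\{0,1\}$, and $0<u<\pi$. By Proposition \ref{pr:linked}, $S_{\a(k)\a(l)}$ can have a pole at $iu$ only if $x=(\a(k),e\d+u)$ belongs to $R$. In that case $u=j\d$, and the order of the pole is $\w(x,y)$.

\step{The map $k\mapsto\a(k)$ is injective}
We label the block by $X=X_0$. The line $(\a(k),(e+j)\d)$ belongs to $R$ if and only if $k\in J_{e+j}$. It is then $\g_{k',e+j}$ for a twin $k'$ of $k$, and the order is $(N_j)_{k'l}$. This equals $(N_j)_{kl}$, because $N_j$ is $G$ times a polynomial in $G$, and twins have equal rows in $G$. If $k\notin J_{e+j}$, there is no pole. In that case $(N_j)_{kl}=0$ as well, since $N_j$ is a polynomial in $G$ with the parity of $j$. This proves (2), and (1) is Proposition \ref{pr:coxeter}(1).

\step{The map $k\mapsto\a(k)$ is not injective}
Some species now occurs in both directions $0$ and $\d$, so the rotation by $\d$ maps $R$ to itself. It takes $\Pi_0$ to $\Pi_1$ and $Y_0$ to $Y_1$. Hence it induces an automorphism $\varphi$ of $X_0$ which exchanges the colours, and $\a(\varphi k)=\a(k)$ for $k\in J_0$. This forces $X_0=A_{2r}$, with $\varphi$ the flip. The block is thus labelled by $X=A_{2r}/\varphi=T_r$.

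There are no distinct twins, and the line $(\a(k),(e+j)\d)$ is whichever of $\g_{k,e+j}$ and $\g_{\varphi k,e+j}$ is defined. So the order of the pole is $(N_j)_{kl}+(N_j)_{\varphi k,l}$, one of the two terms being zero. This is the corresponding entry of the matrix \eqref{eq:N} for $T_r$, because the adjacency matrix of $T_r$ is the restriction of that of $A_{2r}$ to $\varphi$-invariant vectors. For the same reason the masses form a Perron--Frobenius vector of $T_r$.
\end{proof}

\subsubsection*{Minimal S-matrices}

In the absence of zeros, the S-matrix itself is determined.

\begin{theorem}\label{th:minimal}
Let $S$ be a minimal diagonal S-matrix which closes the bootstrap. Then $\I$ is a disjoint union of Dynkin diagrams $X$ of type $A$, $D$ or $E$, the masses in each of them form a Perron--Frobenius vector, and
\[
 S_{\a\b}=\begin{cases}S^X_{\a\b}&\text{if $\a,\b$ belong to the same diagram $X$,}\\ \text{a constant }\pm1&\text{otherwise.}\end{cases}
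\]
Conversely, every finite product of S-matrices $S^X$ of these types is minimal and closes the bootstrap.
\end{theorem}
\begin{proof}
The converse is Proposition \ref{pr:examples}. Let $S$ be minimal, so that (Z) holds and Theorem \ref{th:main} applies. Consider $S_{\a\b}/S^X_{\a\b}$ within a block, or $S_{\a\b}$ itself between two blocks. This is a rational function of $e^\zeta$ without zeros or poles in the closed physical strip. By (S3) and periodicity it has none in $\CC$. As it has modulus $1$ on $\RR$, it is constant, and the constant is $\pm1$ by (S3).

It remains to exclude tadpoles and to show that $S_{\a\b}(0)=(-1)^{\d_{\a\b}}$ within a block. For blocks of type $A_1$ this is (S5). For the other blocks we use the notation of the previous proof. If $k,l$ have the same colour $e$, then $\k(\g_{k,e},\g_{l,e})=2\d_{kl}$, which means that $S_{\a(k)\a(l)}(0)=(-1)^{\d_{kl}}$.

If $k\in J_1$ and $l\in J_0$, then Proposition \ref{pr:coxeter}(3) and \eqref{eq:forms} give
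\[
 S_{\a(k)\a(l)}(i\d+\zeta)=c\,(i\zeta)^{-G_{kl}}(1+O(\zeta)),\qquad c>0 .
\]
The function $u\mapsto S_{\a(k)\a(l)}(iu)$ is real, has no zero or pole on $[0,\d)$, and by this formula is positive just below $\d$. Hence $S_{\a(k)\a(l)}(0)=1$. In particular $\a(k)\ne\a(l)$ by (S5), so the block is not a tadpole.
\end{proof}

\subsubsection*{Elementary particles}

The wedge-local fields of \cite{CT17} are attached to an elementary particle $\up\ne\bar\up$. One of the requirements on it is that all $S_{\up\b}$ have only simple poles in the physical strip.

\begin{corollary}\label{co:elementary}
Under the assumptions of Theorem \ref{th:main}, suppose that all $S_{\up\b}$ have only simple poles in the physical strip. Then the block of $\up$ is of type $A_r$ or $T_r$, and $\up$ has at most one neighbour, a loop counting as a neighbour. If $\up\ne\bar\up$, the block is of type $A_r$.
\end{corollary}
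\begin{proof}
We may assume that the block is not $A_1$. The number of neighbours of $\up$ is $(N_2)_{\up\up}$, so it is $1$. Suppose that $X$ has a branch node $\b$, at distance $d$ from $\up$. Write $N_j=GU_{j-1}$, where $U_0=1$, $U_1=G$ and $U_{j+1}=GU_j-U_{j-1}$. For $j\le d$, $U_j$ maps the basis vector of $\up$ to that of the node at distance $j$ from $\up$. Hence $U_{d+1}$ maps it to the sum of the basis vectors of the two further neighbours of $\b$. So $(N_{d+2})_{\b\up}=2$. As $d+2<h$, this is a double pole in the physical strip. Finally, a block of type $T_r$ is closed under conjugation and its masses are distinct, so its species are self-conjugate.
\end{proof}

Thus a block with an elementary particle has the masses and poles of a $Z(N)$-Ising model, and it contains at most two elementary particles. Under our assumptions, several pairs of elementary particles can only arise from several blocks, coupled by functions without poles. These are the twisted tensor products mentioned in \cite[Section 2.2.4]{CT17}.

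\section{Conclusions and outlook}\label{outlook}

We have shown that the bootstrap for diagonal S-matrices is rigid as long as the zeros stay away from the on-shell points. The root system, the Coxeter element and the rationality of the fusion angles all follow from the axioms. For the inverse scattering programme with bound states, this reduces the possible mass spectra and pole structures in this class to a known list.

An important open problem is to derive (B1) and (B2) from locality. The proof uses only these two conditions, and no information on the coefficients of on-shell diagrams. Such a derivation would turn Theorem \ref{th:minimal} into a statement about Haag--Kastler nets.

Another problem is to understand the solutions with on-shell zeros. They include the non-simply-laced Toda S-matrices of \cite{CDS93}, but also the examples of Appendix \ref{failure}. A short list can be expected there only under an additional condition, for instance on the behaviour at short distances. We have also not treated S-matrices which violate parity or the positivity of residues.

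\appendix
\section{Failure of the classification for on-shell zeros}\label{failure}

We show that Theorem \ref{th:main} is false without (Z), even if all poles are simple. Let
\[
 f_a(\zeta):=\frac{\sinh\zeta+i\sin a}{\sinh\zeta-i\sin a},\qquad f_0=1 .
\]
We have $f_a(\zeta+ib)f_a(\zeta-ib)=f_{a+b}(\zeta)f_{a-b}(\zeta)$. For $0<a<\pi$, $f_a(0)=-1$, and in the physical strip $f_a$ has no zeros and has poles only at $ia$ and $i(\pi-a)$.

Fix $0<\xi<\frac\pi3$. Take two self-conjugate species with masses $m_1$ and $m_2=2m_1\cos\frac\xi2$, and put
\[
 S_{11}=\frac{f_\xi}{f_{2\xi}^{2}},\qquad
 S_{12}=S_{21}=\frac{f_{\xi/2}}{f_{3\xi/2}\,f_{5\xi/2}^{2}},\qquad
 S_{22}=\frac1{f_{2\xi}^{3}\,f_{3\xi}^{2}} .
\]
These functions satisfy (S1)--(S6), and the identity for $f_a$ gives
\[
 S_{2\nu}(\zeta)=S_{1\nu}\big(\zeta+\tfrac{i\xi}2\big)\,S_{1\nu}\big(\zeta-\tfrac{i\xi}2\big),\qquad \nu=1,2 .
\]
The only poles in the physical strip are the simple poles of $S_{11}$ at $i\xi$ and $i(\pi-\xi)$, and those of $S_{12}$ at $\frac{i\xi}2$ and $i(\pi-\frac\xi2)$. The residue of $S_{11}$ at $i\xi$ is $2i\tan\xi\cdot f_{2\xi}(i\xi)^{-2}\in i\RR_+$. Hence
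\[
 \big(1,\tfrac\xi2\big)\oplus\big(1,-\tfrac\xi2\big)=(2,0).
\]
By (P4) and crossing symmetry, this fusion accounts for all four poles. So (B1), (B2) and (CT) hold.

The mass ratio $m_2/m_1$ takes every value in $(\sqrt3,2)$. The only blocks with two species are $A_2$ and $T_2$, whose mass ratios are $1$ and $\frac{1+\sqrt5}2$, so the conclusion of Theorem \ref{th:main} fails. The condition (Z) is violated because the lines $(1,0)$, $(1,\xi)$ and $(1,2\xi)$ are linked, while $S_{11}(2i\xi)=0$. We do not know whether these S-matrices belong to local quantum field theories.

\end{document}
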